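\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\IIm}{\operatorname{Im}}
\newcommand{\RRe}{\operatorname{Re}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}[1]{\underset{#1}{\mathrm{Res}}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{The ratio formula for limits of polynomial ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Desrosiers and Forrester showed that the kernel of a polynomial ensemble is the residue of one averaged ratio of characteristic polynomials. We prove that, once deterministic points are removed, this formula holds for every limit in distribution of polynomial ensembles. No assumption is made on the weights, the scaling or the limiting density. The ensembles converge if and only if the averaged ratio converges up to a deterministic factor. The formula holds more generally for any process that obeys the Fyodorov--Strahov identity, and this proves a two-sided form of a conjecture of Bufetov and Lazag. Conversely, the random Laguerre--P\'olya functions that obey the identity are exactly the limits of characteristic polynomials of polynomial ensembles. We finally show that polynomial ensembles converge to the sine process whenever their one- and two-point functions have translation invariant limits.
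\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a measure $\mu$ on the real line, and let $x_1,\ldots,x_N$ be random points with joint law
\begin{equation}\label{pdf}
\frac1{Z_N}\det\big[x_j^{i-1}\big]_{i,j=1}^N\det\big[\xi_i(x_j)\big]_{i,j=1}^N\,\mu(dx_1)\cdots\mu(dx_N).
\end{equation}
We ask only that the functions $(1+|x|)^{N-1}\xi_i(x)$ be integrable and that \eqref{pdf} be a probability measure. Biorthogonal ensembles \cite{Borodin} of this form are called polynomial ensembles \cite{KS}. Their correlation functions with respect to $\mu$ are the determinants $\det[K_N(x_i,x_j)]$, where
\[
K_N(x,y)=\sum_{i,j=1}^Nx^{i-1}c_{i,j}\,\xi_j(y)
\]
and $[c_{j,i}]$ is the inverse of the matrix $[\int x^{i-1}\xi_j\,d\mu]$. Put $D_N(z)=\prod_j(z-x_j)$. Extending results of \cite{GGK,BS} for unitary invariant models, Desrosiers and Forrester \cite[Proposition 1]{DF} proved that
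\begin{equation}\label{DF}
K_N(x,y)=\frac1{x-y}\,\Res{z=y}\av{\frac{D_N(x)}{D_N(z)}}.
\end{equation}
Here the residue is the operation that recovers a density from its Cauchy transform.

Unitary invariant matrices, matrices with an external source and products of Ginibre matrices all give polynomial ensembles. Their scaling limits include the sine, Airy, Pearcey \cite{TW} and Meijer $G$ \cite{KZ} processes. These limits have infinitely many points, so neither \eqref{pdf} nor the proof of \eqref{DF} is available for them.

Earlier work has gone beyond \eqref{DF} in two directions. First, $N$ is kept finite and several ratios are averaged. For unitary invariant models, Fyodorov and Strahov \cite{FS} found the identity
\begin{equation}\label{G}
\av{\det\left[\frac{1}{x_i-z_j}\frac{D(x_i)}{D(z_j)}\right]_{i,j=1}^n}
=\det\left[\frac1{x_i-z_j}\av{\frac{D(x_i)}{D(z_j)}}\right]_{i,j=1}^n,
\end{equation}
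with $D=D_N$, $x_i\in\CC$ and $z_j\in\CC\setminus\RR$. Delvaux \cite{Delvaux} obtained determinantal formulae for multiple orthogonal polynomial ensembles. Akemann, Strahov and W\"urfel \cite{ASW} proved \eqref{G} for all polynomial ensembles.

Second, infinite systems are considered. Borodin, Olshanski and Strahov \cite{BOS} related \eqref{G} to the Giambelli formula, and derived from it the kernels of the $z$-measures. Bufetov and Lazag \cite{BL} proved \eqref{G} for rigid determinantal processes whose kernel is an orthogonal projection of integrable form and whose intensity $\rho$ satisfies
\begin{equation}\label{growth}
\int\frac{\rho(dt)}{1+t^2}<\infty.
\end{equation}
They conjectured that every Giambelli compatible process is determinantal. Scaling limits of ratios have been obtained for orthogonal polynomial ensembles from the convergence of the complexified kernel \cite{BreuerStrahov}, for the circular unitary ensemble in \cite{CNN}, and under additional hypotheses on the point processes in \cite{NN}.

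In this paper we show that \eqref{DF} passes to every limit. Let $X$ be any limit in distribution of polynomial ensembles. We construct a random entire function $D$ whose zeros are the points of $X$ and which satisfies \eqref{G}. We also show that the convergence of the ensembles is equivalent to the convergence of their averaged ratio, up to a deterministic factor (Theorem \ref{limit}). We then prove that \eqref{G} by itself forces $X$, with its deterministic points removed, to be determinantal with kernel
\begin{equation}\label{main}
K(x,y)\,\rho(dy)=\frac1{x-y}\,\Res{z=y}\av{\frac{D(x)}{D(z)}}
\end{equation}
(Theorem \ref{kernel}). Neither symmetry of the kernel, nor rigidity, nor \eqref{growth} is needed. Theorem \ref{kernel} proves the conjecture of \cite{BL} when compatibility is taken to mean \eqref{G} on both sides of the real axis. We note in Section \ref{remarks} that one side is not enough.

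The estimates come from an exact formula, valid in every polynomial ensemble:
\begin{equation}\label{varintro}
\Var\sum_{j=1}^N\frac1{z-x_j}=\frac{1-\big|\av{D_N(z)/D_N(\bar z)}\big|^2}{4(\IIm z)^2}\le\frac1{4(\IIm z)^2}.
\end{equation}
The bound is sharp. Unlike those of \cite{Hardy}, it involves no recurrence coefficients.

We also prove converses. The limits of characteristic polynomials of polynomial ensembles are exactly the random Laguerre--P\'olya functions that satisfy \eqref{G}, with finite moments (Theorem \ref{LP}). A point process that satisfies \eqref{G} is a limit of polynomial ensembles if \eqref{growth} holds or if its tail is trivial (Theorem \ref{converse}). We do not know whether this remains true when both conditions fail. As an application, we find that translation invariance of the first two correlation functions singles out the sine process among all the limits (Theorem \ref{sine}).

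\section{The kernel of a Giambelli process}

A point process $X$ is a random locally finite counting measure on $\RR$, with multiple points allowed. We write $X(f)=\int f\,dX$ and $\rho=\av X$. Convergence in distribution refers to the vague topology for measures, and to locally uniform convergence for entire functions. An entire function is called real if it is real on $\RR$.

A \emph{secular function} of $X$ is a random real entire function $D$ whose zeros, with their multiplicities, are the points of $X$. We call $(X,D)$ a \emph{Giambelli pair}, and $X$ a \emph{Giambelli process}, if
\begin{equation}\label{M}
\av{\sup_{x\in A,\ z\in B}\left|\frac{D(x)}{D(z)}\right|^p}<\infty
\quad\text{for all $p>0$ and all compact $A\subset\CC$, $B\subset\CC\setminus\RR$,}
\end{equation}
and if \eqref{G} holds for every $n$. Both conditions are unchanged by a \emph{gauge transformation} $D\mapsto e^{-h}D$, where $h$ is deterministic, real and entire. We set
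\[
G=\frac{D'}D,\qquad g=\av G,\qquad F(x,z)=\av{\frac{D(x)}{D(z)}},\qquad S(x,z)=\frac1{x-z}\frac{D(x)}{D(z)},\qquad k=\av S.
\]
The functions $S^\circ=S-(x-z)^{-1}$ and $k^\circ=k-(x-z)^{-1}$ are entire in $x$. Covariances are bilinear: $\Cov(U,V)=\av{UV}-\av U\av V$.

For $r\ge1$ and $|z|\le r$ we can write
\begin{equation}\label{split}
G(z)=\int_{[-2r,2r]}\frac{X(dt)}{z-t}+H_r(z),
\end{equation}
with $H_r$ holomorphic. By Jensen's formula and the Borel--Carath\'eodory inequality \cite[\S3.9]{Titchmarsh}, both $X([-2r,2r])$ and $\sup_{|z|\le r}|H_r|$ are at most
\[
C_r\Big(1+\log\sup_{|x|\le9r}|D(x)/D(\im)|\Big).
\]
In a Giambelli pair they therefore have exponential moments of all orders.

We say that a function $\Phi$, holomorphic off the real axis, has \emph{residue} $\nu$ if $\nu$ is a complex Radon measure and, for every bounded open interval $I$, the difference $\Phi(z)-\int_I\nu(dt)/(z-t)$ extends holomorphically across $I$. Then $\nu$ is the vague limit of
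\[
\frac1{2\pi\im}\big(\Phi(y-\im\epsilon)-\Phi(y+\im\epsilon)\big)\,dy,\qquad\epsilon\to0^+.
\]
For example, $G$ has residue $X$ and $g$ has residue $\rho$. We compute all residues with one rule. If $A(z,y)$ is holomorphic in $z$ across $I$ and is locally dominated by a $\nu$-integrable function of $y$, then $\int_I A(z,y)\nu(dy)/(z-y)$ has residue $A(y,y)\nu(dy)$ on $I$.

The first proposition is \cite[Theorem 2.3]{ASW}. We include a proof because our measure $\mu$ is arbitrary.

\begin{proposition}\label{finite}
A polynomial ensemble and its characteristic polynomial form a Giambelli pair. The function $k^\circ(x,\cdot)$ has residue $K_N(x,y)\mu(dy)$.
\end{proposition}

\begin{proof}
The ratios in \eqref{M} are bounded. Denote the points of the ensemble by $t_1,\ldots,t_N$. As a function of $x$, $-S^\circ(x,z)$ is the polynomial of degree less than $N$ that interpolates $1/(x-z)$ at these points. Taking a Schur complement therefore gives
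\[
\det\big[t_a^{b-1}\big]\det\big[S(x_i,z_j)\big]=\det\begin{bmatrix}t_a^{b-1}&(t_a-z_j)^{-1}\\ x_i^{b-1}&(x_i-z_j)^{-1}\end{bmatrix}.
\]
Multiply by $\det[\xi_a(t_b)]/Z_N$ and integrate the first $N$ rows. A second Schur complement yields
\[
\av{\det[S(x_i,z_j)]}=\det\left[\frac1{x_i-z_j}+\int\frac{K_N(x_i,t)}{z_j-t}\,\mu(dt)\right].
\]
The case $n=1$ identifies the entries as $k(x_i,z_j)$, and both claims follow.
\end{proof}

It is convenient to put $S(z,z)=G(z)$ and $k(z,z)=g(z)$. With this convention, \eqref{G} remains true when $x_i=z_i$ for some of the indices $i$. To see this, take the constant term of the Laurent expansion in $x_i-z_i$, which affects only the $i$th row.

We call $a\in\RR$ a \emph{sure point} if $X(\{a\})\ge1$ almost surely.

\begin{lemma}\label{two}
In a Giambelli pair, for distinct $x\in\CC$ and $z,w\in\CC\setminus\RR$,
\begin{align}
\Cov\big(S(x,z),G(w)\big)&=\frac{F(x,z)}{(x-w)(w-z)}-k(x,w)k(w,z),\label{covS}\\
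\Cov\big(G(z),G(w)\big)&=\frac{F(z,w)F(w,z)-1}{(z-w)^2}.\label{covG}
\end{align}
If $a$ is real and $F(a,z)=0$ for all non-real $z$, then $a$ is a sure point.
\end{lemma}

\begin{proof}
The two formulae are the case $n=2$ of \eqref{G}, with $x_2=z_2=w$ and, for the second, also $x_1=z_1=z$. If $F(a,\cdot)=0$, take $n=2$, $x_1=a$, $z_1=\im$ and $z_2=-\im$. The right side of \eqref{G} vanishes. By the Cauchy determinant formula, $\av{D(a)D(x_2)/|D(\im)|^2}=0$ for $x_2\ne a,\pm\im$. Letting $x_2\to a$ gives $D(a)=0$ almost surely.
\end{proof}

Sure points have to be set aside, since a deterministic double point is a limit of polynomial ensembles and is not determinantal. Let $X_0$ be the deterministic configuration with $X_0(\{a\})=\operatorname{ess\,inf}X(\{a\})$, and let $D_0$ be a real entire function with zeros $X_0$. Then $(X-X_0,D/D_0)$ is a Giambelli pair without sure points. Indeed, \eqref{M} follows from the maximum principle, and in \eqref{G} only the rows and columns are rescaled.

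Correlation functions were extracted from \eqref{G} by residues in \cite{BS,BOS}, for models in which the residues can be computed directly. The next proof shows that their existence follows from the identity itself.

\begin{theorem}\label{kernel}
Let $(X,D)$ be a Giambelli pair without sure points. There is a kernel $K(x,y)$, entire in $x$, such that $k^\circ(x,\cdot)$ has residue $K(x,y)\rho(dy)$. In particular, \eqref{main} holds. The process $X$ is simple, and its $m$th correlation measure is
\[
\det\big[K(y_a,y_b)\big]_{a,b=1}^m\,\rho(dy_1)\cdots\rho(dy_m).
\]
\end{theorem}

\begin{proof}
We first construct $K$. Fix a real point $a$. By Lemma \ref{two} there is a non-real $z_0$ with $F(a,z_0)\ne0$. Thus $k(\cdot,z_0)$ is holomorphic and has no zeros near the closure of a small disc $V$ centred at $a$. Solving \eqref{covS} for $k(x,w)$, we find for $w\in V\setminus\RR$ that
\[
k^\circ(x,w)=\frac{F(x,z_0)-F(w,z_0)}{(x-w)F(w,z_0)}-\frac{\Cov\big(S^\circ(x,z_0),G(w)\big)}{k(w,z_0)}.
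\]
The first term is holomorphic on $\CC\times V$. Inserting \eqref{split} in the second gives
\begin{equation}\label{local}
k^\circ(x,w)=\int_{V\cap\RR}\frac{K(x,y)}{w-y}\,\rho(dy)+H(x,w),
\end{equation}
where $H$ is holomorphic on $\CC\times V$ and
\begin{equation}\label{Kcov}
K(x,y)\,\rho(dy)=-\frac{\Cov\big(S^\circ(x,z_0),X(dy)\big)}{k(y,z_0)}.
\end{equation}
The covariance does have a density with respect to $\rho$, namely the Palm average of $S^\circ(x,z_0)$ at $y$ minus $k^\circ(x,z_0)$. This density is entire in $x$ for $\rho$-almost every $y$. Moreover, by \eqref{M},
\begin{equation}\label{dom}
y\mapsto\sup_{|x|\le r}|K(x,y)|\quad\text{is locally $\rho$-integrable for every $r$.}
\end{equation}
This bound justifies the exchanges of limits and integrals below. Residues are unique, so the kernels obtained on different discs agree. Since $F=1+(x-z)k^\circ$, we have \eqref{main}. Since $g(w)=k^\circ(w,w)$ has residue $\rho$, we also have $K(y,y)=1$ almost everywhere.

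Next, take discs $V_1,\ldots,V_m$ as above, with disjoint closures, and non-real points $x_i,z_j$ $(1\le i,j\le n)$ outside them. Apply \eqref{G} with rows $x_1,\ldots,x_n,w_1,\ldots,w_m$ and columns $z_1,\ldots,z_n,w_1,\ldots,w_m$, where $w_a\in V_a\setminus\RR$. Take residues in $w_1,\ldots,w_m$ successively.

On the left, divide the row of $w_a$ by $D(w_a)$ and multiply its column by $D(w_a)$. The only entry that is then singular in $w_a$ is the diagonal entry $G(w_a)$. On the right, \eqref{local} shows that the entries singular in $w_a$ are those in the column of $w_a$, and each term of the determinant contains exactly one of them. Hence
\begin{equation}\label{corr}
\av{\det[S(x_i,z_j)]\prod_{a=1}^mX(dy_a)}=\det\begin{bmatrix}k(x_i,z_j)&K(x_i,y_b)\\ k(y_a,z_j)&K(y_a,y_b)\end{bmatrix}\prod_{a=1}^m\rho(dy_a)
\end{equation}
on the set where the $y_a$ are distinct. For $n=0$ this is the asserted formula away from the diagonals. The determinant vanishes on the diagonals, so it remains only to prove that $X$ is simple.

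Let $\phi,\psi$ be continuous with compact support. The right side of \eqref{covG} equals $-k(z,w)k(w,z)-(z-w)^{-2}$. For fixed non-real $w$, its residue in $z$ gives
\[
\Cov\big(X(\phi),G(w)\big)=\int\phi(y)\left(\frac1{w-y}-k^\circ(y,w)\right)K(w,y)\,\rho(dy).
\]
The residue in $w$ then gives
\[
\Cov\big(X(\phi),X(\psi)\big)=\rho(\phi\psi)-\iint\phi(y)\psi(y')K(y,y')K(y',y)\,\rho(dy)\rho(dy').
\]
So the second factorial moment measure is $(1-K(y,y')K(y',y))\rho(dy)\rho(dy')$ on all of $\RR^2$. It does not charge the diagonal, because $K(y,y)=1$. Therefore $X$ is simple.
\end{proof}

\section{Fluctuations of linear statistics}

Fix a smooth function $\chi$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Put $\chi_R(t)=\chi(t/R)$. For $f\in C_c^2(\RR)$, let $\|f\|=\int(|f|+|f'|+|f''|)\,dt$.

\begin{proposition}\label{variance}
In every Giambelli pair,
\begin{equation}\label{var}
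\av{|G(z)-g(z)|^2}=\frac{1-|F(z,\bar z)|^2}{4(\IIm z)^2}\le\frac1{4(\IIm z)^2}.
\end{equation}
There is a constant $C$, depending only on $\chi$, such that $\Var X(f)\le C\|f\|^2$ and, for non-real $z$ with $|z|\le R/2$,
\begin{equation}\label{far}
\av{\left|G(z)-g(z)-\int\frac{\chi_R(t)}{z-t}\,(X-\rho)(dt)\right|^2}\le\frac C{R^2}.
\end{equation}
\end{proposition}

\begin{proof}
Since $D$ is real, $G(\bar z)=\overline{G(z)}$ and $F(\bar z,z)=\overline{F(z,\bar z)}$. So \eqref{var} is \eqref{covG} with $w=\bar z$.

For the rest we use the Helffer--Sj\"ostrand extension $\hat f(x+\im y)=(f(x)+\im yf'(x))\chi(y)$. It satisfies
\[
\int\frac{|\bar\partial\hat f(w)|}{|\IIm w|}\,d^2w\le C\|f\|.
\]
As $\bar\partial G=\pi X$ in the sense of distributions, we have $X(f)=-\pi^{-1}\int G\,\bar\partial\hat f\,d^2w$. Minkowski's inequality and \eqref{var} give the bound on $\Var X(f)$.

Now let $\varphi(w)=\hat\chi(w/R)$, which equals $1$ for $|w|\le R$. The integral over $\CC$ of $\bar\partial\big(G(w)\varphi(w)/(z-w)\big)$ is zero. This means that
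\[
G(z)-\int\frac{\chi_R(t)}{z-t}\,X(dt)=\frac1\pi\int\frac{\bar\partial\varphi(w)}{z-w}\,G(w)\,d^2w.
\]
On the support of $\bar\partial\varphi$ we have $|z-w|\ge R/2$, and $\int|\bar\partial\varphi|\,|\IIm w|^{-1}d^2w$ does not depend on $R$. Minkowski's inequality and \eqref{var} now give \eqref{far}.
\end{proof}

Formula \eqref{var} contains \eqref{varintro}. The bound is attained at $z=\im$ by one particle placed at $\pm1$ with equal probabilities. For any sequence of polynomial ensembles $X_N$ with $N$ points, the variance of $X_N(f)/N$ is $O(N^{-2})$. Thus the empirical measures converge almost surely whenever their means converge to a probability measure. In \cite{Hardy} this conclusion is drawn from growth conditions on the recurrence coefficients.

Estimate \eqref{far} shows that $G-g$ is a function of $X$, given by a formula that does not involve $D$. Consequently, the secular function in a Giambelli pair is unique up to a constant factor and a gauge transformation.

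Variance bounds were turned into concentration bounds for orthogonal polynomial ensembles in \cite{BD}. Here the step is short, because \eqref{var} is uniform over the weights. Let $d$ be the distance in the upper half-plane for the hyperbolic metric $|dz|/\IIm z$.

\begin{proposition}\label{gauss}
In a polynomial ensemble, let $Y=\log|D_N(z)/D_N(w)|$, where $z$ and $w$ lie in the upper half-plane. Then, for every real $p$,
\[
\av{e^{p(Y-\av Y)}}\le\exp\big(p^2d(z,w)^2/8\big).
\]
\end{proposition}

\begin{proof}
We have $Y=\RRe\int_w^zG$ along the geodesic, so \eqref{var} and Minkowski's inequality give $\Var Y\le d(z,w)^2/4$. Also $Y=X(f)$ for a bounded function $f$. Weighting \eqref{pdf} by $e^{pY}$ replaces $\xi_i$ by $e^{pf}\xi_i$, so the result is again a polynomial ensemble and obeys the same bound. The variance of $Y$ in that ensemble is the second derivative of $p\mapsto\log\av{e^{pY}}$. Integrating twice gives the claim.
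\end{proof}

\section{Limits of polynomial ensembles}

In this section $X_N$ is any sequence of polynomial ensembles. The weights, the measure $\mu_N$ and the number of points may depend on $N$ in any way. Affine changes of variable preserve the form \eqref{pdf}, so all scaling limits are included. Given real entire functions $h_N$, we write
\[
\tilde D_N=e^{-h_N}D_N,\qquad\tilde g_N=g_N-h_N',\qquad\tilde F_N(x,z)=e^{h_N(z)-h_N(x)}F_N(x,z).
\]

\begin{lemma}\label{compact}
Assume one of the following, uniformly in $N$:
\begin{itemize}
\item[(a)] for every $r$, $|\tilde g_N(z)|\le C_r/|\IIm z|$ when $|z|\le r$;
\item[(b)] $\tilde F_N$ is locally bounded on $\CC\times(\CC\setminus\RR)$.
\end{itemize}
Then the $\tilde D_N$ satisfy \eqref{M} uniformly in $N$. Every subsequence has a further subsequence along which $(X_N,\tilde D_N/|\tilde D_N(\im)|)$ converges in distribution to a Giambelli pair, and all averaged products of ratios converge locally uniformly.
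\end{lemma}

\begin{proof}
Assume (a), and let $|z|\le r$ with $\IIm z>0$. Both $d(z,\im)$ and
\[
\av{\log|\tilde D_N(z)/\tilde D_N(\im)|}=\RRe\int_\im^z\tilde g_N
\]
are $O(1+|\log\IIm z|)$. By Proposition \ref{gauss} and reflection in the real axis, for every real $p$ and non-real $z$ with $|z|\le r$,
\[
\log\av{|\tilde D_N(z)/\tilde D_N(\im)|^p}\le C_{r,p}\big(1+\log^2|\IIm z|\big).
\]
For $p>0$ the left side is subharmonic on $\CC$, and the right side is locally integrable. By the mean value inequality, the left side is then locally bounded above on all of $\CC$. For $p<0$ it is locally bounded above off the real axis. The Cauchy--Schwarz inequality now shows that $\av{|\tilde D_N(x)/\tilde D_N(z)|^p}$ is locally bounded on $\CC\times(\CC\setminus\RR)$ for every $p>0$.

Assume (b). The average $\av{\prod_{i\le n}\tilde D_N(x_i)/\tilde D_N(z_i)}$ is holomorphic in its $2n$ arguments. By \eqref{G} it is locally bounded, uniformly in $N$, where the arguments are distinct. By the maximum principle on small polydiscs with distinct radii, it is locally bounded everywhere. Taking the arguments in conjugate pairs, we reach the same conclusion as under (a).

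In both cases, the mean value inequality for $|\tilde D_N(x)/\tilde D_N(z)|^p$ moves the supremum inside the average. This proves \eqref{M} uniformly. By Montel's theorem the normalized functions are tight. By Hurwitz's theorem, any limit has only real zeros, and the zero sets converge jointly with the functions. The ratios are uniformly integrable, so \eqref{M} and \eqref{G} pass to the limit. The convergence of the averages is locally uniform by Vitali's theorem.
\end{proof}

\begin{theorem}\label{limit}
For any sequence of polynomial ensembles, the following are equivalent.
\begin{itemize}
\item[(i)] $X_N$ converges in distribution to a point process $X$.
\item[(ii)] There are real polynomials $h_N$ such that $\tilde F_N$ converges locally uniformly on $\CC\times(\CC\setminus\RR)$.
\end{itemize}
When they hold, $X$ belongs to a Giambelli pair $(X,D)$ such that $\tilde D_N/\tilde D_N(\im)\to D/D(\im)$ in distribution, and all averaged products of ratios converge. If $X$ has no sure points, it is determinantal with the kernel \eqref{main}, and
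\begin{equation}\label{Kconv}
e^{h_N(y)-h_N(x)}K_N(x,y)\,\mu_N(dy)\longrightarrow K(x,y)\,\rho(dy)
\end{equation}
vaguely in $y$ and locally uniformly in $x\in\CC$.
\end{theorem}

\begin{proof}
Assume (ii). By Lemma \ref{compact}(b), the subsequential limits are Giambelli pairs with one and the same function $F$. Take $x_i=z_i$ for all $i$ in \eqref{G}. The left side is $\av{G(z_1)\cdots G(z_n)}$ plus a combination of moments of lower order, with deterministic coefficients. By induction, $F$ determines all mixed moments of $G$. Since $G(\bar z)=\overline{G(z)}$ and $G(z)$ has exponential moments, $F$ determines the law of $G$, and hence that of $(X,D/D(\im))$. So the whole sequence converges. This proves (i) and the statements about $D$.

Suppose also that $X$ has no sure points. Theorem \ref{kernel} applies to $X$. Choose $V$ and $z_0$ as in its proof. For large $N$, the function $\tilde F_N(\cdot,z_0)$ has no zeros near $\overline V$, so \eqref{Kcov} holds on $V$ for the pair $(X_N,\tilde D_N)$. By Proposition \ref{finite}, the measure that it defines is the left side of \eqref{Kconv}. Tested against a continuous function with compact support in $V\cap\RR$, the right side of \eqref{Kcov} converges, by joint convergence in distribution and uniform integrability. It is also locally bounded in $x$. This proves \eqref{Kconv}.

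Now assume (i). For $f\in C_c^2(\RR)$, the variables $X_N(f)$ converge in distribution and have bounded variances, by Proposition \ref{variance}. Hence they are bounded in $L^2$, and their means converge. Thus $\rho$ is locally finite and $\rho_N\to\rho$ vaguely.

Choose any function $g$ with residue $\rho$ and with $g(\bar z)=\overline{g(z)}$. One choice is
\[
g(z)=\int\frac{(z/t)^{p(t)}}{z-t}\,\rho(dt),
\]
where the integer $p(t)$ vanishes near $0$ and grows fast enough with $|t|$. Put
\[
e_{N,R}(z)=\int\frac{\chi_R(t)}{z-t}\,(\rho_N-\rho)(dt).
\]
For fixed $R\ge r$, the difference $e_{N,R}-e_{N,r}$ tends to $0$ uniformly on $|z|\le r/2$. We can therefore choose integers $R_N\to\infty$ so slowly that the same is true of $e_{N,R_N}-e_{N,r}$, for every positive integer $r$.

The function $g_N-g-e_{N,R_N}$ is holomorphic in $|z|<R_N$ and real on the real axis. Let $h_N'$ be a Taylor polynomial that approximates it within $1/N$ on $|z|\le R_N/2$. Then, for every positive integer $r$,
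\[
\tilde g_N=g+e_{N,r}+o(1)\qquad\text{uniformly on }|z|\le r/2.
\]
It follows that $\tilde g_N\to g$ off the real axis, and that condition (a) of Lemma \ref{compact} holds. Every subsequential limit is thus a Giambelli pair whose point process has the law of $X$ and for which $\av G=g$. By \eqref{far}, these data determine the law of $G$, and hence $F$. So $\tilde F_N$ converges, and (ii) holds.
\end{proof}

\section{Approximation by polynomial ensembles}

We now ask which Giambelli pairs arise as limits. Recall that the Laguerre--P\'olya class consists of the functions
\[
c\,z^me^{-\gamma_1z-\gamma_2z^2/2}\prod_j(1-\alpha_jz)e^{\alpha_jz},
\]
with real parameters, $c\ne0$, $\gamma_2\ge0$ and $\sum\alpha_j^2<\infty$. These are exactly the non-zero locally uniform limits of real polynomials with only real zeros.

We use the following result of Olshanski and Vershik \cite{OV} and Borodin and Olshanski \cite{BO}, in the form given by Assiotis \cite[Section 3.1]{Assiotis}. Let $E$ be a Laguerre--P\'olya function with $E(0)=1$. There is an infinite random Hermitian matrix, depending measurably on $E$, whose $N\times N$ corners $\mathbf H_N$ are unitarily invariant and satisfy
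\begin{equation}\label{OV}
\av{e^{\im\tr\mathbf T\mathbf H_N}}=\prod_{j=1}^N\frac1{E(\im t_j)},\qquad\det\Big(\mathbf 1-\frac zN\mathbf H_N\Big)\longrightarrow E(z).
\end{equation}
Here $\mathbf T$ is Hermitian with eigenvalues $t_j$, and the convergence is almost sure and locally uniform. The Fourier inversion in the proof below is the one used for sums of random matrices in \cite{KR}.

\begin{theorem}\label{LP}
Let $D$ be a random real entire function with only real zeros. Then $D/D(\im)$ is a limit in distribution of $D_N/D_N(\im)$, for some sequence of polynomial ensembles, if and only if $D$ is almost surely in the Laguerre--P\'olya class and satisfies \eqref{G} and \eqref{M}.
\end{theorem}

\begin{proof}
Suppose that $D$ is such a limit. It is then in the Laguerre--P\'olya class. The variables $G_N(\im)$ are tight and have variance at most $1/4$, so $g_N(\im)$ is bounded. Since $-g_N$ is the Stieltjes transform of a positive measure,
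\[
|g_N(z)|\le C\,\frac{1+|z|^2}{|\IIm z|}\,|g_N(\im)|.
\]
Lemma \ref{compact}(a), with $h_N=0$, gives \eqref{G} and \eqref{M}.

For the converse, note that $\rho$ has only countably many atoms. After a translation we may thus assume that $D(0)\ne0$ almost surely. The set of limit laws is closed, so it suffices to treat $e^{-\epsilon z^2/2}D$ for each $\epsilon>0$. This function also satisfies the hypotheses, and we rename it $D$. Then $|D(0)/D(\im t)|\le e^{-\epsilon t^2/2}$ for real $t$.

Given $D$, sample $\mathbf H_N$ as in \eqref{OV} with $E=D/D(0)$. The unconditional Fourier transform of $\mathbf H_N$ is
\[
\varphi(t_1,\ldots,t_N)=\av{\prod_{j=1}^N\frac{D(0)}{D(\im t_j)}},
\]
which has Gaussian decay. Let $\Delta$ denote the Vandermonde determinant. In \eqref{G} take $n=N$ and $z_j=\im t_j$, divide by $\Delta(x)$, and let all the $x_i$ tend to $0$. The Cauchy determinant formula gives, for non-zero $t_j$,
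\[
\Delta(t)\varphi(t)=c\det\big[\phi_i(t_j)\big]_{i,j=1}^N,\qquad\phi_i(t)=t^N\,\partial_x^{i-1}k(x,\im t)\big|_{x=0},
\]
with a constant $c\neq0$.

The left side does not vanish identically, since $\varphi(0)=1$. Fix a point at which it is non-zero. By Cramer's rule, each $\phi_i$ is a linear combination of the $N$ functions obtained from $\Delta\varphi$ by varying one coordinate of that point. Hence each $\phi_i$ is integrable, and its Fourier transform $\hat\phi_i$ is bounded.

By Fourier inversion and the Harish-Chandra--Itzykson--Zuber formula, the eigenvalues of $\mathbf H_N$ have a density proportional to
\[
\Delta(\lambda)\int_{\RR^N}\Delta(t)\varphi(t)\,e^{-\im\sum_jt_j\lambda_j}\,dt=c\,\Delta(\lambda)\det\big[\hat\phi_i(\lambda_j)\big].
\]
The zeros $x_j=N/\lambda_j$ of $\det(\mathbf 1-z\mathbf H_N/N)$ therefore have a density of the form \eqref{pdf}, with $\xi_i(x)=x^{-N-1}\hat\phi_i(N/x)$. By Cramer's rule again, these weights may be replaced by real linear combinations.

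Finally, condition on the event that all the $x_j$ lie in a compact subset of $\RR\setminus\{0\}$, chosen so that the event has probability at least $1-1/N$. This multiplies the weights by an indicator function and makes them bounded with compact support. We obtain polynomial ensembles for which, by \eqref{OV}, $D_N/D_N(0)\to D/D(0)$ in distribution.
\end{proof}

We turn to point processes. The tail of $X$ is the intersection over $R$ of the $\sigma$-fields generated by the restriction of $X$ to $\{|t|>R\}$. The use of a reverse martingale in the next proof follows \cite{BL}.

\begin{theorem}\label{converse}
A Giambelli process is a limit in distribution of polynomial ensembles if it satisfies \eqref{growth}, or if its tail is trivial. In particular, a point process satisfying \eqref{growth} is such a limit if and only if it is a Giambelli process.
\end{theorem}

\begin{proof}
Assume \eqref{growth}. The integral
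\[
G_1(z)=\int\left(\frac1{z-t}+\frac t{1+t^2}\right)X(dt)
\]
converges almost surely and in $L^1$. It is the logarithmic derivative of a Laguerre--P\'olya function $D_1$. By \eqref{far}, the difference $(G-g)-(G_1-\av{G_1})$ is the $L^1$ limit of
\[
-\int\frac{t\,\chi_R(t)}{1+t^2}\,(X-\rho)(dt).
\]
So it is a real random variable $\gamma$ that does not depend on $z$. The function $g-\av{G_1}$ has residue zero and is therefore entire. Hence $D$ is a gauge transform of a constant multiple of $e^{\gamma z}D_1$. The first claim follows from Theorem \ref{LP} and Hurwitz's theorem. Together with Theorem \ref{limit}, it gives the last one.

For the case of a trivial tail, we first show that \eqref{G} survives conditioning on the restriction of $X$ to a bounded Borel set $B$. For this purpose we may remove the sure points. Fix distinct non-real points $x_i,z_j$, and extend the kernel by $K(u,z_j)=k(u,z_j)$. For tuples $\mathbf u,\mathbf v$ of equal length, let $K\binom{\mathbf u}{\mathbf v}=\det[K(u_i,v_j)]$ and define the Fredholm minors
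\[
\mathcal D_\lambda\binom{\mathbf u}{\mathbf v}=\sum_{l\ge0}\frac{(-\lambda)^l}{l!}\int_{B^l}K\binom{\mathbf u,\mathbf t}{\mathbf v,\mathbf t}\,\rho(dt_1)\cdots\rho(dt_l).
\]
They are entire in $\lambda$, by \eqref{dom} and Hadamard's inequality. For small $\lambda$, each of them is the Fredholm determinant times the corresponding minor of the resolvent kernel. Sylvester's determinant identity and analytic continuation in $\lambda$ thus give
\begin{equation}\label{sylvester}
\mathcal D_1\binom{\mathbf x,\mathbf y}{\mathbf z,\mathbf y}\,\mathcal D_1\binom{\mathbf y}{\mathbf y}^{n-1}=\det\left[\mathcal D_1\binom{x_i,\mathbf y}{z_j,\mathbf y}\right]_{i,j=1}^n.
\end{equation}
Apply inclusion--exclusion to \eqref{corr}; the series converges because $X(B)$ has all exponential moments. It shows that $\mathcal D_1\binom{\mathbf y}{\mathbf y}$ is the Janossy density for the points of $X$ in $B$ to be $\mathbf y$. It also shows that the conditional average of $\det[S(x_i,z_j)]$ given those points is
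\[
\mathcal D_1\binom{\mathbf x,\mathbf y}{\mathbf z,\mathbf y}\Big/\mathcal D_1\binom{\mathbf y}{\mathbf y}.
\]
So \eqref{sylvester} is the conditional form of \eqref{G}.

Let $B$ increase to $\{|t|>R\}$. By martingale convergence, \eqref{G} holds almost surely given the points outside $[-R,R]$, for a countable dense set of arguments. The conditional form of \eqref{M} holds almost surely too, so \eqref{G} extends to all arguments by continuity.

Under the conditional law the outside points are deterministic, and we divide them out of $D$. Thus the conditional law $\mathcal P_R$ of the points in $[-R,R]$ is that of a Giambelli process with finite total intensity. By the first part, it is a limit of polynomial ensembles. If the tail is trivial, reverse martingale convergence shows that $\mathcal P_R$ tends almost surely to the law of $X$ as $R\to\infty$ along the integers. The set of limit laws is closed, and the proof is complete.
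\end{proof}

\section{Translation invariance and the sine kernel}

For orthogonal polynomial ensembles with a locally regular weight, Lubinsky \cite{Lubinsky} reduced bulk universality to a condition on the diagonal of the kernel. Bourgade and Huang \cite{BH} have characterized the sine processes by loop equations. The following criterion holds for arbitrary polynomial ensembles, and it does not require the value of the limiting two-point function.

\begin{theorem}\label{sine}
Let $X_N$ be polynomial ensembles whose one- and two-point correlation measures converge vaguely to translation invariant measures. Write the first limit as $\varrho\,dx$. Then $X_N$ converges in distribution to the determinantal process with kernel
\[
\frac{\sin\pi\varrho(x-y)}{\pi(x-y)}
\]
with respect to Lebesgue measure.
\end{theorem}

\begin{proof}
The intensities are locally bounded, so the sequence is tight. Let $X$ be a subsequential limit. In the proof of Theorem \ref{limit} we may take $g(z)=\mp\im\pi\varrho$ for $\pm\IIm z>0$. Let $D$ be the resulting secular function. By Lemma \ref{compact} and \eqref{split}, the numbers of points in bounded sets have bounded moments of all orders. So the first two correlation measures of $X$ are the given limits.

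By \eqref{far}, these two measures determine $\Gamma(z,w)=\Cov(G(z),G(w))$. Applying this remark to the translates of $(X,D)$, we get $\Gamma(z+s,w+s)=\Gamma(z,w)$ for real $s$. If $z$ and $w$ lie in the same half-plane, we may continue analytically in $s$ and move both points vertically away from the axis. Then \eqref{var} shows that $\Gamma(z,w)=0$. By \eqref{covG},
\begin{equation}\label{one}
F(z,w)F(w,z)=1\qquad\text{when }\IIm z\,\IIm w>0.
\end{equation}

Fix $w$ in the upper half-plane. We claim that $F(\cdot,w)$ has no zeros. By \eqref{one}, it has none in the upper half-plane. Suppose that $F(x,w)=0$ with $\IIm x<0$. By \eqref{covG} and the invariance of $\Gamma$,
\[
F(x+s,w+s)\,F(w+s,x+s)=0\qquad\text{for all real }s.
\]
The first factor is holomorphic for $\IIm s>-\IIm w$, and the second for $\IIm s<-\IIm x$. One of them must vanish identically. Taking $\IIm s$ large and positive in the first case, or large and negative in the second, contradicts \eqref{one}.

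Suppose next that $F(a,w)=0$ with $a$ real. The functions $F(a+\im\epsilon,\cdot)$ have no zeros in the upper half-plane, so by Hurwitz's theorem $F(a,\cdot)$ vanishes there. By conjugation it also vanishes in the lower half-plane. Lemma \ref{two} makes $a$ a sure point, which is impossible because the intensity has no atoms. The claim is proved.

Proposition \ref{gauss} passes to the limit. For $\IIm x>0$ it gives
\[
\max\big(\log|F(x,w)|,\,\log|F(\bar x,w)|\big)\le\pi\varrho\,(\IIm x-\IIm w)+d(x,w)^2/8.
\]
Thus the positive part of the harmonic function $\log|F(\cdot,w)|$ has mean $O(r)$ on the circle $|x|=r$, and this function is affine. Since $F(w,w)=1$ and $\partial_xF(w,w)=g(w)$, we conclude that
\[
F(x,w)=e^{\mp\im\pi\varrho(x-w)}\qquad\text{for }\pm\IIm w>0.
\]
The jump of this function across the real axis, inserted in \eqref{main}, gives the stated kernel. All subsequential limits therefore have the same law.
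\end{proof}

\section{Concluding remarks}\label{remarks}

Theorem \ref{limit} needs only convergence in distribution. It therefore gives \eqref{G} and \eqref{main} for the Pearcey and Meijer $G$ processes, whose kernels are not symmetric, and for any local limit of the chiral ensemble with a source introduced in \cite{DF}. It also covers the processes of \cite{BL}. As shown there, these are limits of their conditional measures, which are orthogonal polynomial ensembles.

The conjecture of \cite{BL} (Conjecture 1 in the arXiv version) is phrased through Schur functions, specialized by taking as power sums the centred statistics
\[
p_m=\int(t+\im R)^{-m}\,(X-\rho)(dt).
\]
This amounts to expanding \eqref{G} at one non-real point, so it sees only one half-plane. In that literal form the conjecture fails. Take $X=\mathbb Z+U$, with $U$ uniform on $[0,1]$, and sum $p_1$ symmetrically. The expansion of $\pi\cot\pi(U+\im R)$ and of its derivatives shows that each $p_m$ is a bounded function of $U$ with only positive Fourier modes. Every non-constant Schur function then has mean zero, and the averaged Giambelli formula holds trivially. But the two-point measure is carried by the lines $x-y\in\mathbb Z$, so $X$ is not determinantal. The identity proved in \cite{BL} is the two-sided one. For that form, under the integrability condition \eqref{M}, the conjecture is Theorem \ref{kernel}.

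One case of the converse remains open. Theorem \ref{converse} does not cover a Giambelli process that violates \eqref{growth} and also has a non-trivial tail. Its proof, together with reverse martingale convergence, shows only that such a process is a mixture of limits of polynomial ensembles. Whether it is always a limit itself is not settled here.

\end{document}
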